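\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\FF{\mathbb F}
\newcommand\M{\mathcal M}
\renewcommand\O{\mathcal O}
\newcommand\Ob{\bar{\mathcal O}}
\newcommand\Oh{\widehat{\mathcal O}}
\newcommand\Def{\operatorname{Def}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\ext{\mathcal{E}xt}
\newcommand\ord{\operatorname{ord}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title{BPS rationality by regluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pandharipande and Thomas that the
stable pairs series of an irreducible class on a Calabi-Yau 3-fold has BPS
form. The comparison of Behrend functions on which the theorem rests is
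reduced to a single \v Cech equation with surjective linearisation.
A separate short argument recovers the vanishing of the contributions of a
curve below its geometric genus.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix a smooth complex projective 3-fold $X$ with $K_X\cong\O_X$.
A \emph{stable pair} $(F,s)$ on $X$ is a pure 1-dimensional sheaf with a
section generating it away from finitely many points. Those with
$\chi(F)=n$ and $[F]=\beta\in H_2(X,\Z)$ have a fine projective moduli
space $P_n(X,\beta)$, which carries a virtual class of dimension 0
\cite{PT1,HT}. Write $P_{n,\beta}$ for the degree of this class, and set
$$Z_\beta(q)=\sum_nP_{n,\beta}\,q^n.$$

The virtual class comes from the trace-free part of
$R\mathcal Hom(I^\bullet,I^\bullet)$, where $I^\bullet=\{\O_X\to F\}$.
The trace pairing on this complex is symmetric and nondegenerate. Since
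$K_X$ is trivial, Serre duality makes the obstruction theory symmetric,
just as for sheaves \cite{BF}. Behrend's theorem \cite[Theorem 4.18]{Be}
then gives
\begin{equation}\label{behrend}
P_{n,\beta}=e\big(P_n(X,\beta),\nu_P\big).
\end{equation}
Here $\nu_Y\colon Y\to\Z$ is the constructible function which Behrend
attaches to a $\C$-scheme $Y$ of finite type, and
$e(Y,w)=\sum_k k\,e(w^{-1}(k))$ is the Euler characteristic weighted by a
constructible function $w$.

An effective class is \emph{irreducible} if it is not the sum of two
nonzero effective classes. Our purpose is to give a simpler proof of the
main result of \cite{PT}.

\begin{thm}[Pandharipande-Thomas]\label{main}
Let $\beta$ be irreducible, and let $g$ be the largest arithmetic genus of
a curve of class $\beta$. There are integers $n_{r,\beta}$ such that
$$Z_\beta(q)=\sum_{r=0}^g n_{r,\beta}\,q^{1-r}(1+q)^{2r-2}.$$
In particular, $Z_\beta(q)$ is the expansion of a rational function
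invariant under $q\leftrightarrow q^{-1}$.
\end{thm}

For unweighted Euler characteristics, the corresponding statement follows
from Riemann-Roch and Serre duality. The difficulty is the weight $\nu_P$.
It must be compared with the Behrend function of the moduli space of
sheaves, although the map $(F,s)\mapsto F$ need not be smooth when
$H^1(F)\ne0$. The proofs of the comparison in \cite{PT} and \cite{Br} add
points to the pair until $H^1$ vanishes, and then relate the old and new
moduli spaces of pairs.

We work at the given pair instead. Cover its support $C$ by two affine
open sets. When $F$ deforms, $s$ lifts on each of them, and the
disagreement of the two lifts can be absorbed into the gluing of the
sheaf. In Section \ref{one}, this shows in one step that the moduli spaces
of pairs and of sheaves have the same singularities up to smooth factors.
The same regluing gives the invariance of the weight under tensoring by
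line bundles on $C$.

Theorem \ref{main} is deduced in Section \ref{two}, which ends with a
comparison with earlier work. Section \ref{three} is not needed for
Theorem \ref{main}. It gives a short proof of the local result of
\cite{PT} that a curve contributes to $n_{r,\beta}$ only for $r$ between
its geometric and arithmetic genera.

\section{Behrend functions}\label{one}

\subsection{Background}
From now on $\beta$ is irreducible. A pure sheaf $F$ of class $\beta$ is
then a torsion-free sheaf of rank 1 on an integral curve $C\subset X$.
Hence $F$ is stable, $\operatorname{End}(F)=\C$, and every nonzero section
of $F$ gives a stable pair. Let $\M_n(X,\beta)$ be the moduli space of such
sheaves with $\chi(F)=n$, and let $\nu_\M$ be its Behrend function. The
morphism
$$\phi\colon P_n(X,\beta)\to\M_n(X,\beta),\qquad(F,s)\mapsto F,$$
has fibre $\PP(H^0(F))$ over $F$.

Let $A$ be a local Artin $\C$-algebra with residue field $\C$.
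A \emph{deformation} of $F$ over $A$ is an $A$-flat coherent sheaf $G$ on
$X\times\operatorname{Spec}A$ with an identification $G\otimes_A\C=F$.
A deformation of $(F,s)$ also carries a section of $G$ lifting $s$.
Isomorphism classes of deformations form functors $\Def_F$ and
$\Def_{(F,s)}$. We use three general facts.

\begin{enumerate}
\item[(A)] The completed local rings $\Oh_{\M,F}$ and $\Oh_{P,(F,s)}$
pro-represent $\Def_F$ and $\Def_{(F,s)}$. For stable sheaves this is
\cite[Theorem 4.5.1]{HL}. For pairs it holds because the moduli space is
fine.

\item[(B)] If $y\in Y$ and $y'\in Y'$ are closed points of $\C$-schemes of
finite type and
$$\Oh_{Y,y}[[t_1,\ldots,t_a]]\cong\Oh_{Y',y'}[[x_1,\ldots,x_b]]$$
as $\C$-algebras, then $(-1)^a\nu_Y(y)=(-1)^b\nu_{Y'}(y')$. Indeed,
$Y\times\C^a$ and $Y'\times\C^b$ have a common \'etale neighbourhood at
these points \cite[Corollary 2.6]{Ar}, and a smooth map of relative
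dimension $d$ multiplies $\nu$ by $(-1)^d$ \cite[Proposition 1.5]{Be}.

\item[(C)] If $f\colon Y\to Y'$ is a morphism of $\C$-schemes of finite
type and $w$ is constructible on $Y$, then $y'\mapsto e(f^{-1}(y'),w)$ is a
constructible function with weighted Euler characteristic $e(Y,w)$
\cite{MacP}. By additivity, it is enough that $f$ be a morphism on each
piece of a finite stratification.
\end{enumerate}

\subsection{Regluing}
Let $U\subset X$ be any affine open set meeting $C$. The finite set
$C\setminus U$ lies in a second affine open set $V\subset X$. Then $U$ and
$V$ cover $C$, and $W=U\cap V$ is affine.

Let $G$ be a coherent sheaf on $X\times\operatorname{Spec}A$ supported
set-theoretically on $C$. A function $u\in\O_X(W)\otimes A$ with no zeros on
$C\cap W$ acts invertibly on $G|_W$. Glue $G|_U$ to $G|_V$ by this
automorphism and extend by zero. We obtain a coherent sheaf $G^u$ with
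\begin{equation}\label{sections}
H^0(G^u)=\big\{(\sigma_U,\sigma_V)\in G(U)\oplus G(V)\ :\
\sigma_U=u\,\sigma_V\text{ on }W\big\}.
\end{equation}
The operation $G\mapsto G^u$ preserves flatness, commutes with base change
in $A$, and is undone by regluing with $u^{-1}$.

\begin{lem}\label{twist}
For every line bundle $L$ on $C$, we have $\nu_\M(F\otimes L)=\nu_\M(F)$.
\end{lem}

\begin{proof}
Since $L$ is trivial near any finite subset of $C$, we can choose $U$ and
$V$ so that $L$ is trivial on $C\cap U$ and on $C\cap V$. Lift the
transition function to $u\in\O_X(W)$. Then $F^u\cong F\otimes L$, and
$G\mapsto G^u$ is an isomorphism $\Def_F\cong\Def_{F\otimes L}$. Now apply
(A) and (B).
\end{proof}

Letting $u$ vary infinitesimally compares pairs with sheaves.

\begin{thm}\label{rings}
Let $(F,s)\in P_n(X,\beta)$, and put $a=h^1(F)$ and $b=h^0(F)-1$. Then
$$\Oh_{P,(F,s)}[[t_1,\ldots,t_a]]\ \cong\ \Oh_{\M,F}[[x_1,\ldots,x_b]].$$
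Consequently $\nu_P(F,s)=(-1)^{n-1}\nu_\M(F)$.
\end{thm}

\begin{proof}
Choose $U$ so that $s$ generates $F|_U$. Then $F(W)=\O_X(W)\,s$. In the
\v Cech sequence
$$0\to H^0(F)\to F(U)\oplus F(V)\to F(W)\to H^1(F)\to0,$$
we can therefore lift a basis of $H^1(F)$ to elements $f_1s,\ldots,f_as$
with $f_i\in\O_X(W)$. The linear map
\begin{gather*}
\lambda\colon F(U)\oplus F(V)\oplus\C^a\to F(W),\\
\lambda(\xi_U,\xi_V,\tau)=\xi_U-\xi_V-\sum_i\tau_if_is,
\end{gather*}
is then surjective with kernel $H^0(F)$.

Let $T(A)$ be the set of isomorphism classes of data
$(G,\sigma_U,\sigma_V,t)$, where $G$ is a deformation of $F$ over $A$, the
sections $\sigma_U\in G(U)$ and $\sigma_V\in G(V)$ lift $s$, the elements
$t_1,\ldots,t_a$ lie in the maximal ideal $\mathfrak m_A$, and
\begin{equation}\label{cech}
\sigma_U=u(t)\,\sigma_V\ \text{ on }W,\qquad u(t)=1+\sum_it_if_i.
\end{equation}
By \eqref{sections}, the equation says that $\sigma=(\sigma_U,\sigma_V)$ is
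a section of $G^{u(t)}$. Since regluing is invertible, the assignment
$(G,\sigma,t)\mapsto\big((G^{u(t)},\sigma),t\big)$ is a natural bijection
$$T(A)\cong\Def_{(F,s)}(A)\times\mathfrak m_A^{\oplus a}.$$
So $T$ is pro-represented by $\Oh_{P,(F,s)}[[t_1,\ldots,t_a]]$.

We claim that the map $T\to\Def_F$ which remembers only $G$ is smooth.
Let $A=A'/(\epsilon)$ with $\epsilon\ne0$ and
$\epsilon\,\mathfrak m_{A'}=0$. Take $(G,\sigma_U,\sigma_V,t)\in T(A)$ and a
deformation $G'$ over $A'$ lifting $G$. As $U$ and $V$ are affine, we can
choose lifts $\sigma'_U,\sigma'_V,t'$ of the remaining data. By flatness,
the error
$$\sigma'_U-u(t')\,\sigma'_V$$
lies in $\epsilon\,G'(W)\cong F(W)$. Changing the lifts by
$\epsilon\,(\xi_U,\xi_V,\tau)$ changes the error by
$\lambda(\xi_U,\xi_V,\tau)$. Since $\lambda$ is surjective, the error can
be made zero, which proves the claim.

By \cite[Proposition 2.5]{Sch}, the ring pro-representing $T$ is thus a
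power series ring over $\Oh_{\M,F}$. The number of variables is the
dimension of the kernel of $T\to\Def_F$ on tangent spaces. For the trivial
deformation of $F$ over $\C[\epsilon]/(\epsilon^2)$, the solutions of
\eqref{cech} form the space $\ker\lambda=H^0(F)$. The automorphisms
$1+\epsilon\operatorname{End}(F)$ of that deformation translate them by
multiples of $s$. The kernel is therefore $H^0(F)/\C s$, of dimension $b$.

The last assertion follows from (B), because $b-a=n-1$.
\end{proof}

\section{BPS rationality}\label{two}

\subsection{Duality}
Put $F^D=\ext^2_X(F,\O_X)$. The next statement is standard.

\begin{lem}\label{dual}
The map $F\mapsto F^D$ is an isomorphism of schemes
$\M_n(X,\beta)\cong\M_{-n}(X,\beta)$. It preserves the support, and
$h^0(F^D)=h^1(F)$.
\end{lem}

\begin{proof}
Pure 1-dimensional sheaves on $X$ have homological dimension 2. So a flat
family $\FF$ of them over an affine base has a locally free resolution
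$0\to E_2\to E_1\to E_0$. On each fibre $F$, the dual complex
$$0\to E_0^*\to E_1^*\to E_2^*$$
computes $\ext^i(F,\O_X)$, which vanishes for $i<2$ because the support has
codimension 2. By the local criterion for flatness, the dual complex
resolves a flat family $\ext^2(\FF,\O)$ whose formation commutes with base
change. Each $F^D$ has rank 1 on the support of $F$, and is pure because it
has a resolution of length 2. Dualising again returns $\FF$. Finally, Serre
duality gives
$$H^i(F^D)=\Ext^{i+2}(F,\O_X)=H^{1-i}(F)^*,$$
so $h^0(F^D)=h^1(F)$ and $\chi(F^D)=-n$.
\end{proof}

\subsection{Fixed curve}
Let $C$ be an integral curve of class $\beta$ and arithmetic genus $g(C)$.
Let $P_n(C)$ and $\M_n(C)$ be the loci of pairs and sheaves supported on
$C$. The latter is the bijective image of a compactified Jacobian of $C$
\cite{AK}, and by (C) we may identify the two when computing Euler
characteristics. Keeping the Behrend functions of the ambient moduli
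spaces as weights, set
$$P_{n,C}=e(P_n(C),\nu_P),\qquad Z_C(q)=\sum_nP_{n,C}\,q^n.$$

\begin{prop}\label{RR}
We have $P_{n,C}=0$ for $n\le-g(C)$. For all $n$,
$$P_{n,C}-P_{-n,C}=(-1)^{n-1}n\,(P_{1,C}-P_{-1,C}).$$
\end{prop}

\begin{proof}
A pair on $C$ gives an inclusion $\O_C\subset F$ of finite colength, so
$\chi(F)\ge1-g(C)$. This proves the vanishing.

The fibre of $\phi$ over $F$ has Euler characteristic $h^0(F)$. By Theorem
\ref{rings}, (C) and Lemma \ref{dual},
\begin{align*}
P_{n,C}&=(-1)^{n-1}e\big(\M_n(C),\,h^0\cdot\nu_\M\big),\\
P_{-n,C}&=(-1)^{n-1}e\big(\M_n(C),\,h^1\cdot\nu_\M\big).
\end{align*}
The difference is $(-1)^{n-1}n\,e(\M_n(C),\nu_\M)$. Tensoring with a line
bundle of degree 1 on $C$ identifies $\M_n(C)$ with $\M_{n+1}(C)$, and
preserves $\nu_\M$ by Lemma \ref{twist}. So $e(\M_n(C),\nu_\M)$ is
independent of $n$. Taking $n=1$ shows that it equals $P_{1,C}-P_{-1,C}$.
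\end{proof}

\subsection{Proof of Theorem \ref{main}}
Stratify $P_n(X,\beta)$ so that the cokernel of the universal section is
flat over each stratum. The image of the section is then a flat family of
structure sheaves $\O_C$. Thus $(F,s)\mapsto C$ is a morphism from each
stratum to the Hilbert scheme of integral curves of class $\beta$, which is
of finite type. By \eqref{behrend} and (C), $P_{n,\beta}$ is the weighted
Euler characteristic of the function $C\mapsto P_{n,C}$.

The relations of Proposition \ref{RR} are linear, so they pass to the
$P_{n,\beta}$. With $N=P_{1,\beta}-P_{-1,\beta}$, we have $P_{n,\beta}=0$
for $n\le-g$ and
$$P_{n,\beta}-P_{-n,\beta}=(-1)^{n-1}nN$$
for all $n$. Put $y=q^{-1}(1+q)^2=q+2+q^{-1}$. Since
$y^{-1}=\sum_{n>0}(-1)^{n-1}n\,q^n$, we find
$$Z_\beta(q)=Ny^{-1}+P_{0,\beta}+\sum_{0<n<g}P_{-n,\beta}\,(q^n+q^{-n}),$$
where $P_{0,\beta}=0$ if $g=0$. Each $q^n+q^{-n}$ is a polynomial of degree
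$n$ in $y$ with integer coefficients. Hence $Z_\beta(q)$ is an integral
combination of the functions $y^{r-1}=q^{1-r}(1+q)^{2r-2}$ with
$0\le r\le g$. \qed

\medskip
The same algebra applied to a single curve gives integers $n_{r,C}$ with
\begin{equation}\label{local}
Z_C(q)=\sum_{r=0}^{g(C)}n_{r,C}\,q^{1-r}(1+q)^{2r-2}.
\end{equation}

\subsection{Remarks}
The use of duality and Riemann-Roch in this section follows \cite{PT}. As
noted in \cite{GS}, such arguments go back to F.~K.~Schmidt's proof of the
functional equation for the zeta function of a curve. The simplification
lies in the treatment of the weights.

The identity $\nu_P=(-1)^{n-1}\phi^*\nu_\M$ is \cite[Theorem 4]{PT}. The
proof there chooses an analytic divisor transverse to $C$, twists by a
large multiple $k$ of it so that $\phi$ becomes a projective bundle, and
returns from $P_{n+k}(X,\beta)$ to $P_n(X,\beta)$ by a smooth map which
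forgets the added points. Bridgeland \cite[Section 3]{Br} carries out this
strategy scheme-theoretically, and for arbitrary supports, using a stack of
diagrams, two lifting arguments and a flatness lemma. Theorem \ref{rings}
replaces these steps by equation \eqref{cech}, and also describes the local
rings. The independence of $n$ of the sheaf count, obtained in \cite{PT} by
inclusion-exclusion over an analytic cover, is here immediate from Lemma
\ref{twist}. Artin's theorem enters only through (B), where it takes the
place of the analytic invariance of $\nu$ used in \cite{PT}.

The surjectivity of $\lambda$ reflects that of
$s\colon H^1(\O_C)\to H^1(F)$. The latter appears in
\cite[Appendix C]{PT} for a different purpose, the smoothness of moduli of
pairs on a $K3$ surface. Lemma \ref{twist} is proved in
\cite[Section 3]{PT} by extending $L$ to an analytic neighbourhood of $C$.
Toda \cite{T2} makes extensive use of the resulting Jacobian action.

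For arbitrary classes, rationality and the symmetry
$q\leftrightarrow q^{-1}$ are obtained by Hall algebra methods in
\cite{Br,T1}. Nothing from that theory is used here.

\section{Singular curves}\label{three}

\subsection{Statement}
Let $p\colon\bar C\to C$ be the normalisation. The following is
\cite[Theorem 5]{PT}.

\begin{thm}[Pandharipande-Thomas]\label{genus}
In \eqref{local}, $n_{r,C}=0$ for $r<g(\bar C)$.
\end{thm}

The original proof transfers the singularities of $C$ to a rational curve
in an auxiliary 3-fold. We instead sort the pairs by their divisors on
$\bar C$. The idea that such strata stabilise beyond the conductor is due,
for punctual Hilbert schemes, to Pfister-Steenbrink \cite{PS} and
Bejleri-Ranganathan-Vakil \cite{BRV}. We realise the stabilisation by
tensoring with a line bundle, so that it preserves the weights.

\subsection{Divisors on the normalisation}
Let $K$ be the function field of $C$. For a divisor $D$ on $\bar C$, write
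$D_z$ for its multiplicity at $z$, write $|D|$ for its support, and put
$\Ob(D)=p_*\O_{\bar C}(D)\subset K$. Fix an effective divisor $E$ with
$\Ob(-E)\subset\O_C$, for example the conductor.

A \emph{fractional ideal} is a nonzero coherent $\O_C$-submodule
$F\subset K$. Its \emph{divisor} $D$ is defined by $\Ob\cdot F=\Ob(D)$. Then
\begin{equation}\label{sandwich}
\Ob(D-E)=\Ob(-E)\cdot F\ \subset\ F\ \subset\ \Ob(D).
\end{equation}
Sending $s$ to 1 identifies stable pairs on $C$ with fractional ideals
containing 1. For these, $D$ is effective: it is the zero divisor of $s$ in
the line bundle $p^*F/\text{torsion}$. By generic flatness,
$(F,s)\mapsto D$ is a morphism to a symmetric product of $\bar C$ on each
piece of a finite stratification of $P_n(C)$.

Let $Z_D(q)$ be the contribution to $Z_C(q)$ of the pairs with divisor $D$.
It is a Laurent polynomial, since \eqref{sandwich} bounds $\chi(F)$.

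\begin{lem}\label{stab}
Let $0\le D_0\le E$, and let $D'$ be an effective divisor disjoint from
$|E-D_0|$. Then $Z_{D_0+D'}=(-q)^{\deg D'}Z_{D_0}$.
\end{lem}

\begin{proof}
Let $S=p(|D'|)$. By weak approximation there is $f\in K^*$ with
\begin{align*}
\ord_zf&=D'_z&&\text{for }z\in|D'|,\\
\ord_z(f-1)&>E_z&&\text{for }z\in p^{-1}(S)\setminus|D'|.
\end{align*}
Since $D'$ is disjoint from $|E-D_0|$, we have $f-1\in\Ob(D_0-E)_x$ for all
$x\in S$. Let $L\subset K$ be the line bundle with stalks $f^{-1}\O_{C,x}$
for $x\in S$ and $\O_{C,x}$ elsewhere. Its divisor is $D'$. So
$F\mapsto L\cdot F\cong L\otimes F$ is a bijection from fractional ideals
with divisor $D_0$ to those with divisor $D_0+D'$, and it raises $\chi$ by
$\deg D'$.

If $F$ has divisor $D_0$ and $x\in S$, then $f-1\in F_x$ by
\eqref{sandwich}. Hence
$$1\in(L\cdot F)_x\iff f\in F_x\iff1\in F_x.$$
The other stalks are unchanged, so the bijection restricts to a bijection
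of stable pairs.

Two sections of a sheaf with the same divisor are proportional, so $\phi$
is injective on the pairs with a given divisor. By Theorem \ref{rings} and
(C), the $q^n$ coefficient of $Z_D$ is therefore $(-1)^{n-1}$ times the
$\nu_\M$-weighted Euler characteristic of their image in $\M_n(C)$. We have
shown that $\otimes L$ carries the image for $D_0$ onto the image for
$D_0+D'$. Lemma \ref{twist} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
Every effective divisor $D$ is uniquely a sum $D_0+D'$ as in Lemma
\ref{stab}, with $D_0=\min(D,E)$. Apply (C) to the map $(F,s)\mapsto D$,
and use Macdonald's formula $\sum_ke(S^kY)\,t^k=(1-t)^{-e(Y)}$ \cite{Macd}.
We obtain
\begin{align*}
Z_C(q)&=\sum_{0\le D_0\le E}Z_{D_0}(q)\sum_{k\ge0}
e\big(S^k(\bar C\setminus|E-D_0|)\big)(-q)^k\\
&=(1+q)^{2g(\bar C)-2}\sum_{0\le D_0\le E}Z_{D_0}(q)\,(1+q)^{\#|E-D_0|}.
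\end{align*}
The last sum is a Laurent polynomial, so $Z_C$ has order at least
$2g(\bar C)-2$ at $q=-1$. By \eqref{local}, if $r$ is the least index with
$n_{r,C}\ne0$, that order is exactly $2r-2$. Hence $r\ge g(\bar C)$.
\end{proof}

\end{document}
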